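\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\R{{\mathbb R}}
\def\L{{\mathcal L}}
\def\D{{\mathcal D}}
\def\W{{\mathcal W}}
\def\ba{{\bf a}}
\def\bk{{\bf k}}
\def\bT{{\bf T}}
\def\ep{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Multifractal formalism and Falconer's formula]{Multifractal formalism and Falconer's formula for almost all self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the multifractal formalism for almost all self-affine measures with arbitrary linear parts in the range $1<q\le 2$, under an inequality on the exponent which cannot be dropped. This result and Falconer's formula for the $L^q$-spectrum extend to all $q>1$ when the linear parts are dominated, commuting or conformal. For general linear parts we show that the formula can fail at any given $q>2$. The range $0<q<1$ is also treated.
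\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Let $\xi$ be a compactly supported Borel probability measure on $\R^d$. Denote by $\underline d(\xi,z)$ and $\overline d(\xi,z)$ the lower and upper limits of $\log\xi(B(z,r))/\log r$ as $r\to0$. The main task of multifractal analysis is to find the Hausdorff dimension of
$$
E(\xi,\alpha)=\{z\in\R^d:\ \underline d(\xi,z)=\overline d(\xi,z)=\alpha\}.
$$
This dimension never exceeds $\inf_{q\in\R}(\alpha q-\tau(\xi,q))$, where $\tau(\xi,\cdot)$ is the $L^q$-spectrum of $\xi$ (see \cite{Ols95}). In case of equality, the \emph{multifractal formalism} is said to hold at $\alpha$. The function $\tau(\xi,\cdot)$ is concave, and for $q>0$ it is given by
$$
\tau(\xi,q)=\liminf_{n\to\infty}\frac{\log\sum_{Q\in\D_n}\xi(Q)^q}{-n\log 2},
$$
where $\D_n$ is the family of dyadic cubes of side $2^{-n}$.

For self-similar measures much is known, even with overlaps: see \cite{Fen07,BF21,BSS24} for the formalism and \cite{Shm19,CS24,SU26} for the $L^q$-spectrum. For self-affine measures, the $L^q$-spectrum has been computed for separated carpets and sponges \cite{FW05,Fra16,Kol23} and for sets of Hueter--Lalley type \cite{FK18}. We consider here the setting of Falconer \cite{Fal88,Fal99}, in which the linear parts are fixed and the translations are typical.

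Throughout, $m\ge2$, $(p_1,\dots,p_m)$ is a probability vector with positive entries, and $\bT=(T_1,\dots,T_m)$ is a tuple of invertible $d\times d$ matrices with
$$
\|T_i\|<1/2\qquad(1\le i\le m).
$$
Let $\mu$ be the Bernoulli measure on $\Sigma=\{1,\dots,m\}^{\mathbb N}$ with weights $p_i$. For $\ba=(a_1,\dots,a_m)\in\R^{md}$, the coding map of the system $\{T_i+a_i\}_{i=1}^m$ is
$$
\pi^\ba x=a_{x_1}+T_{x_1}a_{x_2}+T_{x_1}T_{x_2}a_{x_3}+\cdots.
$$
For a measure $\rho$ on $\Sigma$ we put $\rho^\ba=\rho\circ(\pi^\ba)^{-1}$. Thus $\mu^\ba$ is the \emph{self-affine measure}, and its support is $F^\ba=\pi^\ba(\Sigma)$.

For $I=i_1\dots i_n\in\Sigma_n:=\{1,\dots,m\}^n$ write $p_I=p_{i_1}\cdots p_{i_n}$ and $T_I=T_{i_1}\cdots T_{i_n}$. Let $\alpha_1(I)\ge\dots\ge\alpha_d(I)$ be the singular values of $T_I$. The singular value function is
$$
\phi^s(I)=\alpha_1(I)\cdots\alpha_k(I)\,\alpha_{k+1}(I)^{s-k}\qquad(k\le s\le k+1\le d,\ k\in\mathbb Z_{\ge0}),
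$$
with $\phi^s(I)=|\det T_I|^{s/d}$ for $s>d$. It is sub-multiplicative. For $q>0$, $q\ne1$, let $s(q)$ be the unique $s\geq 0$ such that
$$
\lim_{n\to\infty}\frac1n\log\sum_{I\in\Sigma_n}p_I^q\,\phi^s(I)^{1-q}=0,
$$
and set
$$
D(q)=(q-1)s(q),\qquad \tau(q)=(q-1)\min\{s(q),d\}.
$$
The function $D$ is continuous, and it is concave on each interval on which $s(q)$ stays strictly between two consecutive integers of $[0,d]$ \cite[Appendix A]{BF13}.

\begin{thm}[\cite{Fal99}]\label{thm-F}
For $\L^{md}$-a.e. $\ba$, $\tau(\mu^\ba,q)=\tau(q)$ for all $1<q\le2$.
\end{thm}

Falconer asked what happens outside this range, and what the multifractal structure of $\mu^\ba$ is. He later obtained the formula for all $q>1$ in a different model, where an independent random translation is added at each step \cite{Fal10}. For $\mu^\ba$ itself, the main results are due to Barral and Feng \cite{BF13}. Suppose that $s(q)$ and $\alpha q-D(q)$ lie in the same interval $(k,k+1)$, where $\alpha=D'(q\pm)$. Their Theorem 1.3 gives the formalism at $\alpha$ in two cases:
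\begin{itemize}
\item $0<q<1$ and $k=0$;
\item $1<q<2$, $k=0$, and the $T_i$ are diagonal with positive, strictly decreasing entries.
\end{itemize}
In the second case they also treat $k>0$, but only for the level sets of the lower local dimension. They reach $q>2$ when $\tau(q)\le1$, or when the $T_i$ are similitudes and $\tau(q)\le d$. More recently Batsis, K\"aenm\"aki and Kempton \cite{BKK24} proved deterministic results for dominated planar systems, under separation conditions and, when $k=1$, assuming that the projections of the measure have bounded densities.

To state our results we need some terminology.

\begin{de}\label{de-1}
(i) $\bT$ is \emph{$k$-dominated} if there are $C>0$ and $\vartheta<1$ such that $\alpha_{k+1}(I)\le C\vartheta^{|I|}\alpha_k(I)$ for all words $I$.

(ii) $\bT$ is \emph{tame} if $\R^d$ is a direct sum of subspaces, invariant under all the $T_i$, with the following property. For each summand and each $k\geq 1$ less than its dimension, the restricted tuple either is $k$-dominated or satisfies $\max_{I\in\Sigma_n}\alpha_k(I)/\alpha_{k+1}(I)=e^{o(n)}$.

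(iii) $\phi^k$ is \emph{quasi-multiplicative} if there are $c>0$ and a finite set $\mathcal G$ of words such that for all $I,J$ some $w\in\mathcal G$ satisfies $\phi^k(IwJ)\ge c\,\phi^k(I)\phi^k(J)$.
\end{de}

Tuples of similitudes and tuples of diagonal matrices are tame. So are all commuting tuples, as one sees by splitting $\R^d$ into joint generalized eigenspaces. The tame tuples also include the open set of those which are $k$-dominated for every $k$, for instance positive matrices in the plane. Property (iii) holds if $k=0$, if $\bT$ is $k$-dominated, or if the $k$-th exterior powers of the $T_i$ have no common non-trivial invariant subspace \cite{Fen09}.

For a shift-invariant measure $\eta$, let $h(\eta)$ be its entropy and let $\phi^s_*(\eta)=\lim_n\frac1n\int\log\phi^s(x|n)\,d\eta(x)$, where $x|n=x_1\dots x_n$. Here is our main result.

\begin{thm}\label{thm-main}
For $\L^{md}$-a.e. $\ba$ the following holds, simultaneously for all $q$ and $\alpha$. Let $q>0$, $q\ne1$, with $s(q)\in(k,k+1)$ for an integer $0\le k\le d-1$. Assume one of the following.
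\begin{itemize}
\item[(i)] $q>1$, $\alpha\in[D'(q+),D'(q-)]$ and $\alpha q-D(q)>k$. If $q>2$, assume also that $\bT$ is tame.
\item[(ii)] $q<1$, $\alpha\in\{D'(q+),D'(q-)\}$ and $\alpha q-D(q)\le k+1$. If $k>0$, assume also that $\phi^k$ is quasi-multiplicative and $h(\mu)+\phi^k_*(\mu)\ge0$.
\end{itemize}
Then $\tau(\mu^\ba,q)=\tau(q)=D(q)$ and
$$
\dim_HE(\mu^\ba,\alpha)=\alpha q-\tau(q).
$$
In particular, the multifractal formalism holds at $\alpha$.
\end{thm}

This contains \cite[Theorem 1.3]{BF13}. For $1<q\le2$ no structural assumption on the matrices remains, and the local dimension is a true limit for every $k$. The last condition in (ii) says that the Lyapunov dimension of $\mu$ is at least $k$. The case $q>2$ rests on the next theorem.

\begin{thm}\label{thm-all}
If $\bT$ is tame, then for $\L^{md}$-a.e. $\ba$, $\tau(\mu^\ba,q)=\tau(q)$ for all $q>1$.
\end{thm}

For $d=1$ this follows from Shmerkin's theorem \cite{Shm19}, and certain homogeneous self-similar measures in $\R^d$ are covered by Corso and Shmerkin \cite{CS24}. Those works use additive combinatorics and apply to individual parameters. Our proof uses only transversality and basic ergodic theory.

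One would like to remove the inequality $\alpha q-D(q)>k$ and the tameness assumption from Theorem \ref{thm-main}(i). Neither is possible.

\begin{thm}\label{thm-fail}
Let $1<q<2$ and $s(q)\in(k,k+1)$ with $1\le k\le d-1$. Suppose that $\bT$ is $k$-dominated, that $\alpha=D'(q)$ exists, and that $0<\alpha q-D(q)<k$. Then for $\L^{md}$-a.e. $\ba$,
$$
\dim_HE(\mu^\ba,\alpha)<\alpha q-D(q)=\inf_{t\in\R}(\alpha t-\tau(\mu^\ba,t)).
$$
\end{thm}

\begin{thm}\label{thm-counter}
Let $0<s<1$ and $q_0>1+1/s$. There are upper triangular $2\times2$ matrices $T_i$ and weights $p_i$ with $\tau(q)=s(q-1)$, and non-empty open sets $U,U'\subset\R^{2m}$, such that
$$
\tau(\mu^\ba,q)=\tau(q)\quad(\ba\in U,\ q>1),\qquad
\tau(\mu^\ba,q)<\tau(q)\quad(\ba\in U',\ q\ge q_0).
$$
\end{thm}

Since $s$ may be close to $1$, the endpoint $2$ in Theorem \ref{thm-F} is optimal. Moreover, for $q>2$ the value $\tau(\mu^\ba,q)$ need not be almost everywhere constant, so no other formula in terms of $\bT$ and $(p_i)$ can hold in general. Theorem \ref{thm-counter} also shows that the bound $\tau(q)\le1$ in \cite[Theorem 6.2(1)]{BF13} is sharp. In contrast, for $0<q<1$ there is always an almost sure formula (Theorem \ref{thm-small}).

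\begin{ex}
Theorem \ref{thm-fail} already applies to equal diagonal matrices. Fix $1<q<2$ and let $T_i={\rm diag}(t_1,t_2)$ with $0<t_1<1/2$ and $0<t_2<t_1^{1/(q-1)}$. Take $p_1=t_1$ and $p_2=\dots=p_m$. As $m\to\infty$, a direct calculation gives
$$
s(q)\to1+\frac{\log t_1}{(q-1)\log t_2}\in(1,2),\qquad qD'(q)-D(q)\to1-\frac{\log t_1}{\log t_2}\in(0,1).
$$
\end{ex}

The proof of Theorem \ref{thm-main} follows the scheme of \cite{BF13}: we find an auxiliary measure $\nu$ of the right dimension, and bound $\mu^\ba$ from below near $\nu^\ba$-typical points. In \cite{BF13} this bound comes from a density theorem for rectangles, which is what requires diagonal matrices. We instead compare $\nu$ with a measure that follows $\nu$ for some time and then follows $\mu$. For Theorem \ref{thm-all} we show that, for typical $\ba$, \emph{every} sequence in $\Sigma$ can be cut mostly into blocks on which overlaps are no worse than expected. Both proofs use one reference measure that dominates many others. This device is borrowed from universal coding, and is close to the relative dimension separability of B\'ar\'any, Simon and \'Spiewak \cite{BSS24}.

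The paper is arranged as follows. Section \ref{S-2} contains preliminaries. The auxiliary measures are built in Section \ref{S-3}, and the masses of balls are estimated in Section \ref{S-4}. Theorem \ref{thm-main} is proved in Section \ref{S-5}, using Theorem \ref{thm-all}, whose proof in Section \ref{S-6} depends only on Section \ref{S-2}. Theorems \ref{thm-fail} and \ref{thm-counter} are proved in Section \ref{S-7}. Section \ref{S-8} gives the $L^q$-spectrum for $0<q<1$ and some open questions.

\section{Preliminaries}\label{S-2}

\subsection{Notation and known bounds}
Let $\sigma$ be the shift, $[I]$ the cylinder of a word $I$, and $x\wedge y$ the longest common prefix of $x$ and $y$. We write $u_n\le e^{o(n)}v_n$ if $\limsup\frac1n\log(u_n/v_n)\le0$, and $u_n=e^{o(n)}v_n$ if the limit is $0$. Constants $C$ may change from line to line. Constants $C_\ba$ may depend on $\ba$, but are bounded on bounded sets of $\ba$.

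Put $\lambda=\min_i\alpha_d(i)$ and $p_*=\min_ip_i$. Adding a letter at either end of $I$ multiplies each $\alpha_j(I)$ by a factor in $[\lambda,1/2]$. Set
$$
\psi_q(I)=p_I^q\,\phi^{s(q)}(I)^{1-q}.
$$
For $q>1$ this is super-multiplicative, and hence
\begin{equation}\label{e-sum}
\sum_{I\in\Sigma_n}\psi_q(I)\le1\qquad(q>1,\ n\ge0).
\end{equation}
As in \cite{JPS07}, for $r>0$ define
\begin{equation}\label{e-Z}
Z_I(r)=\prod_{j=1}^d\min\Big\{1,\frac r{\alpha_j(I)}\Big\},\qquad\text{so that}\quad Z_I(r)\le\frac{r^u}{\phi^u(I)}\quad(0\le u\le d).
\end{equation}
We put $Z_{x\wedge x}(r)=1$. The set $\pi^\ba[I]$ meets at most $C_\ba/Z_I(r)$ cubes of any grid of side $r$.

\begin{lem}\label{lem-known}
Let $\ba\in\R^{md}$ and $q>0$, $q\ne1$.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 6.2(a)]{Fal99})} $\tau(\mu^\ba,q)/(q-1)\le\tau(q)/(q-1)$.
\item[(ii)] {\rm(\cite[Proposition 2.5]{Ols95})} $\dim_H\{z:\underline d(\mu^\ba,z)\le\beta\}\le\beta q-\tau(\mu^\ba,q)$ whenever this set is non-empty.
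\end{itemize}
\end{lem}

\subsection{Transversality}
Let $\gamma$ be the standard Gaussian measure on $\R^{md}$; it has the same null sets as $\L^{md}$. We often use the following form of the Borel--Cantelli lemma: if $X_n\ge0$ and $\int X_n\,d\gamma\le b_n$, then for a.e. $\ba$ we have $X_n(\ba)\le n^2b_n$ for large $n$.

The next lemma is the transversality estimate of Falconer \cite{Fal88} and Solomyak \cite{Sol98}, with a continuity statement added.

\begin{lem}\label{lem-trans}
There are a centred isotropic Gaussian density $g$ on $\R^d$ and $C>0$ with the following properties. If $x_1\ne y_1$, the law of $\pi^\ba x-\pi^\ba y$ under $\gamma$ has a density $g_{x,y}\le Cg$. If moreover $x'|\ell=x|\ell$ and $y'|\ell=y|\ell$ for some $\ell\ge1$, then $|g_{x,y}-g_{x',y'}|\le C2^{-\ell}g$.
\end{lem}

\begin{proof}
The map $\Lambda:\ba\mapsto\pi^\ba x-\pi^\ba y$ is linear, with norm bounded independently of $x,y$. Let $t=\max_i\|T_i\|<1/2$. If $a_{x_1}=v$, $a_{y_1}=-v$ and the other $a_i$ vanish, then $|\Lambda\ba-2v|\le\frac{2t}{1-t}|v|$. Hence $|\Lambda^*v|\ge c|v|$ with $c>0$ depending only on $t$. So $\Lambda\ba$ is a centred Gaussian vector whose covariance $\Lambda\Lambda^*$ lies in a fixed compact convex set of positive definite matrices. On this set, the Gaussian density and its derivatives with respect to the covariance are bounded by $Cg$, for a $g$ of sufficiently large variance. Passing from $(x,y)$ to $(x',y')$ changes $\Lambda$ by at most $C2^{-\ell}$.
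\end{proof}

We have $\int_{\{|T_Jw|\le Kr\}}g(w)\,dw\le CK^dZ_J(r)$ for $K\ge1$. Therefore, for all $x,y\in\Sigma$ and $r\ge2^{-N}$,
\begin{equation}\label{e-trans}
\gamma\{\ba:|\pi^\ba x-\pi^\ba y|\le Kr\}\le CK^dZ_{x\wedge y}(r)\le CK^d\sum_{j=0}^N{\bf 1}_{\{x|j=y|j\}}Z_{x|j}(r).
\end{equation}

\subsection{A reference measure}
\begin{lem}\label{lem-omega}
There is a fully supported probability measure $\omega$ on $\Sigma$ such that
\begin{itemize}
\item[(i)] for each ergodic $\eta$, $\eta[x|n]\le e^{o(n)}\omega[x|n]$ for $\eta$-a.e. $x$;
\item[(ii)] for each $q>0$, $q\ne1$, $\psi_q(I)\le e^{o(n)}\omega[I]$ uniformly in $I\in\Sigma_n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega$ be a convex combination, with positive coefficients, of two countable families. The first consists of the stationary Markov measures $\omega'$ of all orders with positive rational transition probabilities. For ergodic $\eta$, the limit of $-\frac1n\log\omega'[x|n]$ exists and is constant $\eta$-a.e., and the infimum of these constants over $\omega'$ is $h(\eta)$. So (i) follows from the Shannon--McMillan--Breiman theorem.

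The second family consists of the measures $c\sum_nn^{-2}\omega_{t,u,n}$, with $t,u>0$ rational. Here $\omega_{t,u,n}$ is any probability measure whose values on the cylinders of length $n$ are proportional to $p_I^t\phi^u(I)^{1-t}$. Given $\ep>0$, take $(t,u)$ so close to $(q,s(q))$ that $p_I^t\phi^u(I)^{1-t}/\psi_q(I)\in[e^{-\ep n},e^{\ep n}]$ on $\Sigma_n$ for all $n$. Since $\sum_{\Sigma_n}\psi_q=e^{o(n)}$, we get $\psi_q(I)\le e^{3\ep n}\omega[I]$ for large $n$.
\end{proof}

Call a probability measure $\nu$ \emph{controlled} if $\nu[x|n]\le e^{o(n)}\omega[x|n]$ for $\nu$-a.e. $x$.

\begin{lem}\label{lem-BC}
Let $\nu$ be a probability measure on $\Sigma$.
\begin{itemize}
\item[(i)] If $w\ge0$ and $\sum_{I\in\Sigma_n}w(I)\le1$ for all $n$, then for $\nu$-a.e. $x$, $w(x|n)\le n^2\nu[x|n]$ for large $n$. In particular, $\omega[x|n]=e^{o(n)}\nu[x|n]$ a.e. if $\nu$ is controlled.
\item[(ii)] Let $\nu$ be controlled, and let $B_n$ be a union of cylinders of length $An$, where $A$ is a fixed integer. If $\omega(B_n)\le e^{-cn}$ for some $c>0$ and all large $n$, then $\nu$-a.e. $x$ lies in only finitely many $B_n$.
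\end{itemize}
\end{lem}

\begin{proof}
The sets $\{w(x|n)>n^2\nu[x|n]\}$ and $\{x\in B_n:\nu[x|An]\le e^{cn/2}\omega[x|An]\}$ have $\nu$-measure at most $n^{-2}$ and $e^{-cn/2}$ respectively. Apply the Borel--Cantelli lemma.
\end{proof}

\section{Measures associated with the derivatives of $D(q)$}\label{S-3}

For a fixed integer $0\le k\le d-1$ put
$$
\chi(I)=-\log\alpha_{k+1}(I),\qquad Y(I)=\frac{\phi^k(I)}{\alpha_{k+1}(I)^k},\qquad b(I)=\log\frac{Y(I)}{p_I},
$$
and
$$
\Psi_{t,u}(I)=Y(I)\,e^{-tb(I)+u\chi(I)}\qquad(t,u\in\R).
$$
The functions $\chi$, $\log Y$ and $b$ are linear combinations of $\log\phi^k(I)$, $\log\phi^{k+1}(I)$ and $\log p_I$. They change by a bounded amount when a letter is appended, and $\chi$ increases by at least $\log2$. If $s(t)\in(k,k+1)$, then $\psi_t=\Psi_{t,D(t)}$.

\begin{pro}\label{pro-nu}
Let $s(q)\in(k,k+1)$. Let $\alpha\in[D'(q+),D'(q-)]$ if $q>1$, and $\alpha\in\{D'(q+),D'(q-)\}$ if $q<1$. There is a probability measure $\nu$ on $\Sigma$ such that for $\nu$-a.e. $x$,
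\begin{equation}\label{e-nu}
\nu[x|n]=e^{o(n)}\psi_q(x|n),\qquad b(x|n)=\alpha\chi(x|n)+o(n).
\end{equation}
\end{pro}

\begin{proof}
\emph{The case $q>1$.} We concatenate blocks of increasing length. Define $D_n(t)$ by $\sum_{\Sigma_n}\Psi_{t,D_n(t)}=1$. The function $\log\sum_{\Sigma_n}\Psi_{t,u}$ is smooth and convex in $(t,u)$, and its derivative in $u$ is at least $n\log2$. So $D_n$ is smooth and concave, and $D_n\to D$ pointwise near $q$. By concavity the convergence is uniform on a small compact interval centred at $q$.

Let $q_n$ maximize $D_n(t)-\alpha t-(t-q)^2$ on this interval. The limit function has its only maximum at $q$. Hence $q_n\to q$, and $D_n'(q_n)=\alpha+2(q_n-q)\to\alpha$. The probability vector $\rho_n=\Psi_{q_n,D_n(q_n)}$ on $\Sigma_n$ then satisfies
\begin{equation}\label{e-rho}
\rho_n=e^{o(n)}\psi_q\ \text{ uniformly on }\Sigma_n,\qquad \frac{\sum\rho_n(I)b(I)}{\sum\rho_n(I)\chi(I)}=D_n'(q_n)\to\alpha.
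\end{equation}

Let $\nu$ be the law of $x=u_1u_2\cdots$, where the words $u_j\in\Sigma_j$ are independent with laws $\rho_j$. Put $n_j=j(j+1)/2$. By \eqref{e-rho}, super-multiplicativity, \eqref{e-sum} and Lemma \ref{lem-BC}(i), almost surely
$$
\nu[x|n_j]=e^{o(n_j)}\prod_{i\le j}\psi_q(u_i)\le e^{o(n_j)}\psi_q(x|n_j)\le e^{o(n_j)}\nu[x|n_j].
$$
This gives the first relation in \eqref{e-nu} at the times $n_j$. It also shows that $\phi^s(x|n_j)=e^{o(n_j)}\prod_{i\le j}\phi^s(u_i)$, where $s=s(q)$. Now $\phi^s=(\phi^k)^{k+1-s}(\phi^{k+1})^{s-k}$ with both exponents positive, and $\phi^k$ and $\phi^{k+1}$ are sub-multiplicative. So the same relation holds for each of $\phi^k$ and $\phi^{k+1}$. Consequently
$$
b(x|n_j)-\alpha\chi(x|n_j)=\sum_{i\le j}\big(b(u_i)-\alpha\chi(u_i)\big)+o(n_j).
$$
The $i$-th term is $O(i)$ and has mean $o(i)$. Since $\sum i^2/n_i^2<\infty$, Kolmogorov's strong law shows that the sum is $o(n_j)$ almost surely. As $n_{j+1}-n_j=o(n_j)$, \eqref{e-nu} follows for all $n$.

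\emph{The case $q<1$.} We extend the argument of \cite[Section 3]{BF13} from $k=0$ to all $k$. For an invariant measure $\eta$, define $\chi_*(\eta)$ and $b_*(\eta)$ in the same way as $\phi^s_*(\eta)$, by averaging $\chi$ and $b$. For $t$ near $q$, the potential $\log\psi_t$ is sub-additive with pressure zero. By the sub-additive variational principle \cite{CFH08,FH10},
\begin{equation}\label{e-var}
h(\eta)+t\int\log p_{x_1}\,d\eta+(1-t)\Big((k+1-s(t))\phi^k_*(\eta)+(s(t)-k)\phi^{k+1}_*(\eta)\Big)\le0
\end{equation}
for all $\eta$, with equality for some $\eta$, called the equilibrium states at $t$. The left side equals $D(t)\chi_*(\eta)-tb_*(\eta)$ plus a term independent of $t$. Hence every equilibrium state at $t$ satisfies
\begin{equation}\label{e-slope}
D'(t+)\le b_*(\eta)/\chi_*(\eta)\le D'(t-).
\end{equation}

Suppose that $\alpha=D'(q+)$; for $D'(q-)$, approach $q$ from the left. Take $t_n\downarrow q$ and equilibrium states $\eta_n$ at $t_n$ which converge to some $\eta$. The functionals $h$, $\phi^k_*$ and $\phi^{k+1}_*$ are bounded and upper semi-continuous, and their coefficients in \eqref{e-var} have positive limits. Comparing equality for $(t_n,\eta_n)$ with the inequality for $(q,\eta)$, we see that $\eta$ is an equilibrium state at $q$, and that each of the three functionals converges along $\eta_n$ to its value at $\eta$. By \eqref{e-slope}, $b_*(\eta)=\alpha\chi_*(\eta)$.

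All these functionals respect the ergodic decomposition. So almost every ergodic component of $\eta$ is an equilibrium state at $q$. By \eqref{e-slope} it satisfies $b_*\ge\alpha\chi_*$, and equality must then hold for almost every component. Let $\nu$ be such a component. Then \eqref{e-nu} follows from the theorems of Shannon--McMillan--Breiman and Kingman.
\end{proof}

\section{Masses of balls at typical points}\label{S-4}

We begin by showing that two measures which agree on long cylinders have close projections. For $r>0$ and $v\in[0,1)^d$, let $\mathcal Q_v$ be the standard grid of cubes of side $r$, translated by $rv$.

\begin{lem}\label{lem-compare}
Let $I\in\Sigma_n$, $\ell\ge1$, $N\ge n+2\ell$ and $r\ge2^{-N}$. Let $\rho,\tilde\rho$ be finite measures on $[I]$ which agree on all cylinders of length $n+2\ell$. Then
\begin{multline*}
\iint\sum_{Q\in\mathcal Q_v}\big(\rho^\ba(Q)-\tilde\rho^\ba(Q)\big)^2\,dv\,d\gamma(\ba)\\
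\le C2^{-\ell}\sum_{n\le|J|<n+\ell}\rho[J]^2Z_J(r)+C\sum_{n+\ell\le|J|\le N}\big(\rho[J]^2+\tilde\rho[J]^2\big)Z_J(r).
\end{multline*}
\end{lem}

\begin{proof}
Let $h_r(z)=\prod_i\max\{0,1-|z_i|/r\}$. This is the probability that two points with difference $z$ lie in the same cube of $\mathcal Q_v$. With $\zeta=\rho-\tilde\rho$, the left side equals $\iint H\,d\zeta\,d\zeta$, where
$$
H(x,y)=\int h_r(\pi^\ba x-\pi^\ba y)\,d\gamma(\ba).
$$
By \eqref{e-trans}, the pairs with $|x\wedge y|\ge n+\ell$ contribute at most the last term.

If $x\wedge y=J$ has length $j<n+\ell$, then $H(x,y)=\int h_r(T_Jw)g_{\sigma^jx,\sigma^jy}(w)\,dw$. The set of these pairs is a union of products of cylinders of length $n+2\ell$. By Lemma \ref{lem-trans}, $H$ oscillates by at most $C2^{-\ell}Z_J(r)$ on each product. Since $\zeta$ vanishes on each such cylinder, we may subtract a constant from $H$ on each product. So these pairs contribute at most $C2^{-\ell}Z_J(r)(2\rho[J])^2$.
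\end{proof}

Fix an integer $A\ge2$ with $2^{-A}\le\lambda$.

\begin{de}
Given $k$ and $\delta>0$, a word $K$ is \emph{$\delta$-extendable} if there is a Borel set $\Gamma_K\subset\Sigma$ with $\mu(\Gamma_K)\ge e^{-\delta|K|}$ such that
$$
\Delta(K,J):=\frac{p_J\,\phi^k(K)}{\phi^k(KJ)}\le e^{\delta|K|}
$$
whenever $|J|\le A|K|$ and $[J]$ meets $\Gamma_K$.
\end{de}

\begin{pro}\label{pro-mass}
For $\L^{md}$-a.e. $\ba$ the following holds. Let $1\le k\le d-1$ and $f\in(k,k+1]$. Let $\nu$ be a controlled measure such that, for $\nu$-a.e. $x$,
\begin{itemize}
\item[(a)] $\nu[x|n]=e^{o(n)}\phi^f(x|n)$;
\item[(b)] for every $\delta>0$, $x|n$ is $\delta$-extendable for all large $n$.
\end{itemize}
Then for $\nu$-a.e. $x$,
\begin{equation}\label{e-mass}
\mu^\ba\big(B(\pi^\ba x,C_\ba e^{-\chi(x|n)})\big)\ge e^{-b(x|n)-o(n)}.
\end{equation}
\end{pro}

\begin{proof}
Fix $k$, rationals $\theta\in(0,1]$ and $\ep\in(0,1/4)$, and an integer $R$. Put $\delta=\theta\ep/10$, $\ell=\lceil\ep n\rceil$ and $N=An$, with $n$ so large that $n+2\ell\le2n$. Let $X_n$ be the set of $x$ such that $x|(n+2\ell)$ is $\delta/2$-extendable and
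\begin{equation}\label{e-Xn}
\frac{\omega[x|j]}{\phi^k(x|j)}\le e^{\delta n}2^{-\theta(j-n)}\frac{\omega[x|n]}{\phi^k(x|n)}\qquad(n\le j\le N).
\end{equation}
It is a union of cylinders of length $N$.

Fix $I\in\Sigma_n$. Put $r=\alpha_{k+1}(I)\ge2^{-N}$ and $Z=Z_I(r)=r^k/\phi^k(I)$, so that $p_IZ=e^{-b(I)}$. Let $\rho$ be the restriction of $\omega/\omega[I]$ to $X_n\cap[I]$. Define
$$
\tilde\rho=\sum_{|K|=n+2\ell}\rho[K]\,\mu_K,
$$
where $\mu_K$ is the law of $Ky$ when $y$ has law $\mu(\,\cdot\mid\Gamma_K)$. Then $\rho$ and $\tilde\rho$ agree on cylinders of length $n+2\ell$, and
\begin{equation}\label{e-dom}
\tilde\rho\le e^{\delta n}p_*^{-2\ell}p_I^{-1}\mu.
\end{equation}

By \eqref{e-Xn} and \eqref{e-Z}, for $n\le|J|\le N$,
$$
\rho[J]Z_J(r)\le\rho[J]\frac{r^k}{\phi^k(J)}\le e^{\delta n}2^{-\theta(|J|-n)}Z.
$$
If $J=KJ'$ with $|K|=n+2\ell$, $|J|\le N$ and $\tilde\rho[J]>0$, then
$$
\tilde\rho[J]Z_J(r)\le e^{\delta n}\rho[K]\,p_{J'}\frac{r^k}{\phi^k(KJ')}\le e^{2\delta n}\rho[K]\frac{r^k}{\phi^k(K)}\le e^{3\delta n}2^{-2\theta\ell}Z.
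$$
Both measures have mass at most $1$, so Lemma \ref{lem-compare} gives
\begin{equation}\label{e-L2}
\iint\sum_{Q\in\mathcal Q_v}\big(\rho^\ba(Q)-\tilde\rho^\ba(Q)\big)^2\,dv\,d\gamma\le Cne^{3\delta n}2^{-\theta\ell}Z.
\end{equation}

Call $x\in X_n\cap[I]$ \emph{thin} if $\mu^\ba(B(\pi^\ba x,\sqrt d\,r))<e^{-2\delta n}p_*^{2\ell}p_IZ$. Put $\kappa=e^{-\delta n}Z$. By \eqref{e-dom}, a cube $Q\in\mathcal Q_v$ containing the image of a thin point has $\tilde\rho^\ba(Q)<\kappa$. For such a cube,
$$
\rho^\ba(Q)\le2\kappa+\frac2\kappa\big(\rho^\ba(Q)-\tilde\rho^\ba(Q)\big)^2.
$$
At most $C_\ba/Z$ cubes meet $\pi^\ba[I]$. By \eqref{e-L2} and the choice of $\delta$,
$$
\int_{|\ba|\le R}\rho\{\text{thin points}\}\,d\gamma\le Ce^{-\delta n}+Cne^{4\delta n}2^{-\theta\ell}\le Cne^{-\delta n}.
$$
Let $B_n^\ba$ be the union of the cylinders of length $N$ which consist of thin points, $I$ now being arbitrary. Multiply the last estimate by $\omega[I]$ and sum over $I$. It follows that, for a.e. $\ba$ with $|\ba|\le R$, we have $\omega(B_n^\ba)\le e^{-\delta n/2}$ for large $n$.

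Fix $\ba$ for which this holds for all choices of $k,\theta,\ep$ and $R\geq|\ba|$. Given $\nu$ and $f$, take $\theta\le f-k$. By (a) and Lemma \ref{lem-BC}(i), for $\nu$-a.e. $x$,
$$
\omega[x|j]/\phi^k(x|j)=e^{o(j)}\alpha_{k+1}(x|j)^{f-k}.
$$
Together with (b), this shows that $x\in X_n$ for large $n$. By Lemma \ref{lem-BC}(ii), also $x\notin B_n^\ba$ for large $n$. Thus $[x|N]$ contains a point of $X_n$ which is not thin. Its image is within $\alpha_{k+1}(x|n)\diam F^\ba$ of $\pi^\ba x$. Hence, with $C_\ba=\sqrt d+\diam F^\ba$, the left side of \eqref{e-mass} is at least $e^{-2\delta n}p_*^{2\ell}e^{-b(x|n)}$. Let $\ep\to0$.
\end{proof}

The next proposition is a standard energy estimate. We need the exceptional set of parameters to be independent of $\nu$.

\begin{pro}\label{pro-dim}
For $\L^{md}$-a.e. $\ba$ the following holds. Let $0<f\le d$, and let $\nu$ be controlled, with $\nu[x|n]\le e^{o(n)}\phi^f(x|n)$ for $\nu$-a.e. $x$. Then every Borel set $E$ with $\nu^\ba(E)>0$ has $\dim_HE\ge f$.
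\end{pro}

\begin{proof}
For $I\in\Sigma_n$, let $\Theta^\ba(I)$ be the sum of $\omega[J]$ over those $J\in\Sigma_n$ for which $|\pi^\ba(I1^\infty)-\pi^\ba(J1^\infty)|\le n2^{-n}$. Let $G(I)=\sum_{j=0}^n\omega[I|j]Z_{I|j}(2^{-n})$. By \eqref{e-trans}, $\int\Theta^\ba(I)\,d\gamma\le Cn^dG(I)$. So for a.e. $\ba$,
$$
\sum_{I\in\Sigma_n}\omega[I]\,\Theta^\ba(I)/G(I)\le n^{d+3}\quad\text{for large }n.
$$
Fix such an $\ba$. By Markov's inequality, Lemma \ref{lem-BC} and \eqref{e-Z}, for $\nu$-a.e. $x$,
$$
\Theta^\ba(x|n)\le e^{o(n)}G(x|n)\le e^{o(n)}2^{-nf}.
$$
Given $\ep>0$, choose $n_0$ and $X\subset(\pi^\ba)^{-1}E$ with $\nu(X)>0$ such that $\nu[x|n]\le e^{\ep n}\omega[x|n]$ and $\Theta^\ba(x|n)\le e^{\ep n}2^{-nf}$ for $x\in X$ and $n\ge n_0$. Then $(\nu|_X)^\ba(B(\pi^\ba x,2^{-n}))\le e^{2\ep n}2^{-nf}$ for all $x\in X$ and large $n$. Apply the mass distribution principle and let $\ep\to0$.
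\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{S-5}

We first check condition (b) of Proposition \ref{pro-mass}. For $q>1$ it follows from \eqref{e-sum} alone, which is why no assumption on the matrices is needed.

\begin{lem}\label{lem-ext}
Let $\delta>0$.
\begin{itemize}
\item[(i)] Let $q>1$ and $s(q)\in(k,k+1)$, and let $\nu$ satisfy \eqref{e-nu}. Then for $\nu$-a.e. $x$, $x|n$ is $\delta$-extendable for all large $n$.
\item[(ii)] If $\phi^k$ is quasi-multiplicative and $h(\mu)+\phi^k_*(\mu)\ge0$, then all sufficiently long words are $\delta$-extendable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\alpha_{k+1}(KJ)\le\alpha_{k+1}(K)$, we have
$$
\psi_q(KJ)\ge\psi_q(K)\,p_J\,\Delta(K,J)^{q-1}.
$$
Suppose that $n$ is large and $K\in\Sigma_n$ is not $\delta$-extendable. Then the set of $y$ with $\max_{j\le An}\Delta(K,y|j)>e^{\delta n}$ has $\mu$-measure at least $1/2$. Hence
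$$
\sum_{|J|\le An}\psi_q(KJ)\ge\tfrac12e^{(q-1)\delta n}\psi_q(K).
$$
By \eqref{e-sum}, the sum of $\psi_q(K)$ over all such $K$ is at most $2(An+1)e^{-(q-1)\delta n}$. Since $\nu[x|n]\le e^{o(n)}\psi_q(x|n)$ a.e., we conclude as in Lemma \ref{lem-BC}(ii).

(ii) Let $c$ and $\mathcal G$ be as in Definition \ref{de-1}(iii). Put $c_1=\min_{w\in\mathcal G}p_w/(2\#\mathcal G)$ and $\ep=\delta/(3A)$. By the ergodic theorems of Birkhoff and Kingman, we can choose $L$ so that $c,c_1\ge e^{-\ep L}$ and the set $\mathcal U=\{u\in\Sigma_L:p_u\le e^{\ep L}\phi^k(u)\}$ satisfies $\sum_{u\in\mathcal U}p_u\ge1/2$.

For each word $P$ there is, by the pigeonhole principle, a word $w=w(P)\in\mathcal G$ such that the $u\in\mathcal U$ with $\phi^k(Pwu)\ge c\,\phi^k(P)\phi^k(u)$ have total weight at least $1/(2\#\mathcal G)$. Call these words $wu$ \emph{allowed after $P$}. Their cylinders are disjoint and have total $\mu$-measure at least $c_1$.

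Starting from $K\in\Sigma_n$, append allowed words $\lceil An/L\rceil$ times. Let $\Gamma_K$ be the set of $y$ which begin with one of the continuations so obtained. Then $\mu(\Gamma_K)\ge e^{-\ep(An+L)}$. Each appended word multiplies $\Delta(K,\cdot)$ by at most $e^{2\ep L}$, and within a word $\Delta(K,\cdot)$ changes by a factor bounded independently of $K$. So $\Delta(K,y|j)\le Ce^{2\ep An}$ for $y\in\Gamma_K$ and $j\le An$. This suffices for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\ba$ satisfying the conclusions of Propositions \ref{pro-mass} and \ref{pro-dim}, of Theorem \ref{thm-F}, and of Theorem \ref{thm-all} if $\bT$ is tame. Let $q,k,\alpha$ be as in the statement, and put $s=s(q)$ and $f=\alpha q-D(q)$. In both cases (i) and (ii) we have
\begin{equation}\label{e-ge}
\tau(\mu^\ba,q)\ge D(q);
\end{equation}
for $q<1$ this is Lemma \ref{lem-known}(i).

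Let $\nu$ be given by Proposition \ref{pro-nu}. It is controlled, by Lemma \ref{lem-omega}(ii). By \eqref{e-nu}, for $\nu$-a.e. $x$,
$$
\nu[x|n]=e^{o(n)}Y(x|n)e^{-f\chi(x|n)},\qquad p_{x|n}=e^{o(n)}Y(x|n)e^{-\alpha\chi(x|n)}.
$$
Lemma \ref{lem-BC}(i) with $w(I)=p_I$ gives $f\le\alpha$. Now $\alpha-f=(q-1)(s-\alpha)$ and $s-f=q(s-\alpha)$. Hence $f\le s$ if $q>1$, and $f\ge s$ if $q<1$. In both cases $k<f\le k+1$, and so $\nu[x|n]=e^{o(n)}\phi^f(x|n)$ a.e.

If $k\ge1$, then \eqref{e-mass} holds $\nu$-a.e., by Lemma \ref{lem-ext} and Proposition \ref{pro-mass}. If $k=0$, it holds because $\pi^\ba[x|n]$ has diameter at most $C_\ba\alpha_1(x|n)$. Since $\chi(x|n)\ge n\log2$ and its increments are bounded, \eqref{e-mass} and \eqref{e-nu} give
$$
\overline d(\mu^\ba,z)\le\alpha\quad\text{for $\nu^\ba$-a.e. }z.
$$
For $\beta<\alpha$, the set $\{z:\underline d(\mu^\ba,z)\le\beta\}$ has dimension less than $f$, by Lemma \ref{lem-known}(ii) and \eqref{e-ge}. By Proposition \ref{pro-dim} it is $\nu^\ba$-null. Hence $\nu^\ba(E(\mu^\ba,\alpha))=1$. The same three facts now give
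$$
f\le\dim_HE(\mu^\ba,\alpha)\le\alpha q-\tau(\mu^\ba,q)\le f.\qedhere
$$
\end{proof}

\section{Falconer's formula for $q>2$: the proof of Theorem \ref{thm-all}}\label{S-6}

Let $\bT$ be tame. Keep the inner product on each summand and declare the summands orthogonal. This preserves the bound $\|T_i\|<1/2$ and changes neither $\tau(\mu^\ba,\cdot)$ nor $\tau$. Let $d_l$ be the dimension of the $l$-th summand, and let $\alpha_{l,1}(I)\ge\dots\ge\alpha_{l,d_l}(I)$ be the singular values of $T_I$ on it.

For an integer vector $\bk=(k_l)$ with $0\le k_l\le d_l$, put
$$
\Phi_\bk(I)=\prod_l\prod_{j\le k_l}\alpha_{l,j}(I).
$$
Let $V_\bk(I)$ be the span of the right singular vectors of $T_I$ corresponding to the $\alpha_{l,j}(I)$ with $j>k_l$, for some fixed choice of singular vectors in each summand. Call $\bk$ \emph{admissible} if, for each $l$, either $k_l\in\{0,d_l\}$ or the $l$-th restriction of $\bT$ is $k_l$-dominated.

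\begin{lem}\label{lem-tame}
\begin{itemize}
\item[(i)] For each $\ep>0$ there is $C_\ep$ such that, for all $(l,j)$ and all words $I_1,\dots,I_v$ of total length $n$,
$$
\Big|\log\alpha_{l,j}(I_1\cdots I_v)-\sum_{i=1}^v\log\alpha_{l,j}(I_i)\Big|\le\ep n+C_\ep v.
$$
\item[(ii)] There are $C>0$ and $\vartheta\in[1/2,1)$ such that, for admissible $\bk$ and all words $I,J$, the orthogonal projections onto $V_\bk(IJ)$ and $V_\bk(J)$ differ by at most $C\vartheta^{|J|}$ in norm.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that there is only one summand.

(i) Suppose that $\bT$ is $k$-dominated. By the theorem of Bochi and Gourmelon \cite[Theorem A]{BG09}, the associated cocycle over the two-sided shift has a continuous dominated splitting of index $k$. Then $\phi^k$ is comparable to the Jacobian along the dominating bundle, so $\phi^k(IJ)\ge c\,\phi^k(I)\phi^k(J)$. This inequality is trivial for $k=0$ and $k=d$. Let $k<j\le k'$ with $k,k'$ consecutive admissible indices. Then $(\phi^{k'}/\phi^k)^{1/(k'-k)}$ is multiplicative up to constants, and by tameness it equals $e^{o(|I|)}\alpha_j(I)$ uniformly in $I$.

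(ii) Let $0<k<d$. For every vector $\xi$ and word $I$,
\begin{equation}\label{e-dist}
\dist(\xi,V_k(I))\le|T_I\xi|/\alpha_k(I).
\end{equation}
So a unit vector of $V_k(J)$ is within $\alpha_{k+1}(J)/(\lambda\alpha_k(J))\le C\vartheta^{|J|}$ of $V_k(iJ)$. The two subspaces have the same dimension, so their projections differ by at most this amount. Add the letters of $I$ one at a time and sum the geometric series.
\end{proof}

\subsection{Local overlaps}
For a word $u$ define
$$
w_\bk(u)=\min_{u=u'u''}\frac{p_{u''}}{\Phi_\bk(u'')}\le1,
$$
where $u'$ or $u''$ may be empty. Fix an integer $A'\ge1$ with $\vartheta^{A'}\le\lambda^2$. For integers $L,R\ge1$ and $J,J'\in\Sigma_{A'L}$, let $\Xi^\ba_\bk(J,J')$ be the sum of $w_\bk(u)$ over those $u\in\Sigma_L$ for which
\begin{equation}\label{e-near}
\pi^\ba(J'1^\infty)-\pi^\ba(u1^\infty)\in V_\bk(J)+T_uB(0,R).
\end{equation}
Given $\ep>0$, say that the word $JJ'$ is \emph{$L$-bad} if $\Xi_\bk^\ba(J,J')>e^{\ep L}$ for some admissible $\bk$.

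\begin{lem}\label{lem-good}
For $\L^{md}$-a.e. $\ba$ the following holds for all integers $R,L_0\geq 1$ and rational $\ep>0$. There is $L_1\ge L_0$ such that, for all large $N$ and \emph{every} $x\in\Sigma$, all but at most $\ep N$ of the integers $0\le n<N$ have this property: for some $L\in[L_0,L_1]$, $n\ge A'L$ and the word $x_{n-A'L+1}\dots x_{n+A'L}$ is not $L$-bad.
\end{lem}

\begin{proof}
Let $u\ne J'|L$, and write $u=u'u''$ with $u'$ the longest common prefix of $u$ and $J'$. Then \eqref{e-near} says that a vector $\pi^\ba x-\pi^\ba y$ with $x_1\ne y_1$ lies in $T_{u'}^{-1}V_\bk(J)+T_{u''}B(0,R)$. The subspace $T_{u'}^{-1}V_\bk(J)$ is a sum of subspaces of codimension $k_l$ in the summands. In the $l$-th summand, any $k_l$-dimensional orthogonal projection of $T_{u''}B(0,R)$ has volume at most $C\prod_{j\le k_l}\alpha_{l,j}(u'')$. By Lemma \ref{lem-trans}, \eqref{e-near} therefore has probability at most $C\Phi_\bk(u'')$. Since $w_\bk(u)\Phi_\bk(u'')\le p_{u''}$ and there are $L$ choices of $u'$,
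$$
\int\Xi_\bk^\ba(J,J')\,d\gamma\le C(L+1).
$$
Let $B_L$ be the union of the cylinders of $L$-bad words. Then $\int\omega(B_L)\,d\gamma\le C(L+1)e^{-\ep L}$. So for a.e. $\ba$, and all $R$ and $\ep$, we have $\omega(B_L)\le e^{-\ep L/2}$ for large $L$. Fix such an $\ba$. By Lemmas \ref{lem-omega}(i) and \ref{lem-BC}(ii), $\eta(B_L)\to0$ for every ergodic $\eta$. By the ergodic decomposition, the same is true for every invariant $\eta$.

In the two-sided shift, let $U_{L_1}$ be the set of $x$ such that $x_{-A'L+1}\dots x_{A'L}$ is not $L$-bad for some $L\in[L_0,L_1]$. This set is open and closed, and $\eta(U_{L_1})\uparrow1$ as $L_1\to\infty$ for every invariant $\eta$. The invariant measures form a compact set. By Dini's theorem there is $L_1$ with $\eta(U_{L_1})>1-\ep/3$ for all of them. Limits of empirical measures are invariant, so every sufficiently long orbit segment spends a fraction at least $1-\ep/2$ of its time in $U_{L_1}$. Extend $x\in\Sigma$ arbitrarily to the left and discard the times $n<A'L_1$.
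\end{proof}

\subsection{Proof of Theorem \ref{thm-all}}
Fix $\ba$ as in Lemma \ref{lem-good}, an integer $R\ge\diam F^\ba+1$ and a rational $\ep\in(0,1)$. We choose a large $L_0$, then $L_1$ as in the lemma, then $H=2\sqrt d\,\lambda^{-L_1}$, and finally a large $N$. Put $r=2^{-N}$. Fix $Q\in\D_N$ meeting $F^\ba$, and let $\mathcal T$ be the set of words $I$ such that $\pi^\ba[I]$ meets $Q$.

\medskip
\noindent\emph{Step 1: most nodes of $\mathcal T$ have few descendants.}
For a word $I$, let $\bk(I)$ have entries $k_l(I)=\#\{j:\alpha_{l,j}(I)>r\}$. Call $I\in\mathcal T$ \emph{$L$-good} if
$$
\sum_{u\in\Sigma_L,\ Iu\in\mathcal T}w_{\bk(I)}(u)\le e^{\ep L}.
$$
We claim that if $\pi^\ba x\in Q$, then for all but $2\ep N$ of the integers $n<N$, the word $x|n$ is $L$-good for some $L\in[L_0,L_1]$.

First discard the $n$ for which $\bk(x|n)$ is not admissible, or some $\alpha_{l,j}(x|n)$ lies in $(r,Hr]$. By tameness, in either case a singular value lies in $(r,e^{o(N)}r]$. Each singular value at least halves at each step, so only $o(N)$ integers are discarded, uniformly in $x$. Then discard the exceptional integers of Lemma \ref{lem-good}.

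Let $n$ be one of the remaining integers, let $L$ be given by that lemma, and let $JJ'$ be the corresponding word. Put $I=x|n$ and $\bk=\bk(I)$; thus $J$ is a suffix of $I$. Suppose that $Iu\in\mathcal T$ with $u\in\Sigma_L$. Choose $y\in[Iu]$ with $\pi^\ba y\in Q$, and put $\xi=\pi^\ba\sigma^nx-\pi^\ba\sigma^ny$. Then $|\xi|\le R$ and $|T_I\xi|\le\sqrt d\,r$. By \eqref{e-dist} and Lemma \ref{lem-tame}(ii),
$$
\dist(\xi,V_\bk(J))\le\sqrt d/H+CR\lambda^{2L}.
$$
Moreover,
$$
|\pi^\ba\sigma^nx-\pi^\ba(J'1^\infty)|\le R\lambda^{2L},\qquad \pi^\ba\sigma^ny-\pi^\ba(u1^\infty)\in T_uB(0,R-1).
$$
If $L_0$ is large, then $\sqrt d/H+(C+1)R\lambda^{2L}\le\lambda^L$. Since $B(0,\lambda^L)\subset T_uB(0,1)$, \eqref{e-near} follows. As $JJ'$ is not $L$-bad, $I$ is $L$-good. This proves the claim.

\medskip
\noindent\emph{Step 2: weights on the words above $Q$.}
We build a weighted tree, starting from the empty word. Let $I\in\mathcal T$ be a node with $|I|<N$.
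\begin{itemize}
\item If $I$ is $L$-good for some $L\in[L_0,L_1]$, take the least such $L$. The children of $I$ are the words $Iu\in\mathcal T$ with $u\in\Sigma_L$, and have weights $e^{-\ep L}w_{\bk(I)}(u)$. This is a \emph{long step}.
\item Otherwise the children are the words $Ii\in\mathcal T$, $1\le i\le m$, and have weights $1/m$. This is a \emph{short step}.
\end{itemize}
The nodes of length at least $N$ are the leaves. Their cylinders cover $(\pi^\ba)^{-1}Q$. Let $W(I)$ be the product of the weights along the path to a leaf $I$. The weights of the children of a node add up to at most $1$, so $\sum W(I)\le1$. By H\"older's inequality, for every $q>1$,
\begin{equation}\label{e-Holder}
\mu^\ba(Q)^q\le\Big(\sum_{\text{leaves}}p_I\Big)^q\le\sum_{\text{leaves}}p_I^q\,W(I)^{1-q}.
\end{equation}

\medskip
\noindent\emph{Step 3: a lower bound for $W(I)$.}
Fix a leaf $I$. By Step 1, applied to a point of $[I]\cap(\pi^\ba)^{-1}Q$, its path has at most $2\ep N$ short steps. It has at most $N/L_0+1$ long steps. In each long step $u$, mark a suffix $u''$ attaining the minimum in the definition of $w_\bk(u)$, where $\bk$ is the vector at the start of that step. Let $I''$ be the concatenation of the marked suffixes, and let $I'$ be the word formed by the other letters of $I$. Then
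$$
W(I)\ge m^{-2\ep N}e^{-\ep(N+L_1)}\,p_{I''}\Big/\prod_{l,j}P_{l,j}.
$$
Here $P_{l,j}\le1$ is the product of $\alpha_{l,j}(u'')$ over the long steps starting at a node where $\alpha_{l,j}>r$.

Let $I_0$ be the first node on the path with $\alpha_{l,j}(I_0)\le r$; it exists because $|I|\ge N$. The long steps occurring in $P_{l,j}$ are exactly those inside $I_0$. The unmarked letters of $I_0$ form a prefix $I_0'$ of $I'$. Cut $I_0$ into its marked suffixes and its maximal unmarked runs, which gives at most $2N/L_0+3$ pieces. Apply Lemma \ref{lem-tame}(i), with $\ep/4$, to $I_0$ and to $I_0'$. If $L_0$ is large, we obtain
$$
P_{l,j}\,\alpha_{l,j}(I')\le P_{l,j}\,\alpha_{l,j}(I_0')\le e^{\ep N}\alpha_{l,j}(I_0)\le e^{\ep N}r.
$$
Hence $\prod P_{l,j}\le e^{d\ep N}Z_{I'}(r)$, and
\begin{equation}\label{e-W}
W(I)\ge e^{-C_0\ep N}\,p_{I''}/Z_{I'}(r),
\end{equation}
where $C_0$ depends only on $m$ and $d$.

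\medskip
\noindent\emph{Step 4: summation.}
Since $p_I=p_{I'}p_{I''}$, \eqref{e-Holder} and \eqref{e-W} give
$$
\mu^\ba(Q)^q\le e^{C_0(q-1)\ep N}\sum_{\text{leaves}}p_{I'}^q\,Z_{I'}(r)^{q-1}\,p_{I''}.
$$
Now let $Q$ vary. A word of length at least $N$ is a leaf for at most $C_\ba$ cubes. It is determined by $I'$, $I''$ and the set of marked positions. This set is a union of at most $N/L_0+1$ intervals in $[1,N+L_1]$, so there are at most $e^{\ep N}$ possibilities for it when $L_0$ is large. Once it is fixed, so is the length of $I''$, and the numbers $p_{I''}$ add up to at most $1$. Let $0<u<\min\{s(q),d\}$. By \eqref{e-Z},
$$
\sum_{Q\in\D_N}\mu^\ba(Q)^q\le C_\ba\,e^{(C_0(q-1)+1)\ep N}\,r^{u(q-1)}\sum_{J}p_J^q\,\phi^u(J)^{1-q}.
$$
The last series, taken over all finite words, converges because $u<s(q)$. Letting $N\to\infty$ and then $\ep\to0$ gives $\tau(\mu^\ba,q)\ge u(q-1)$. Hence $\tau(\mu^\ba,q)\ge\tau(q)$ for all $q>1$, and Lemma \ref{lem-known}(i) gives the reverse inequality. \qed

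\section{The proofs of Theorems \ref{thm-fail} and \ref{thm-counter}}\label{S-7}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
By Theorem \ref{thm-F}, the concave function $\tau(\mu^\ba,\cdot)$ coincides with $D$ near $q$ for a.e. $\ba$. This gives the stated equality. We use the notation of Section \ref{S-3}, and put $s=s(q)$, $f=\alpha q-D(q)$ and
$$
\W_\delta=\{I:\ |b(I)-\alpha\chi(I)|\le\delta\chi(I)\}.
$$
We show that the cylinders of $\W_\delta$ can be covered efficiently, and that the other cylinders produce few heavy balls.

For $0<u<f$ and $I\in\W_\delta$, domination gives
$$
\phi^u(I)\le\phi^k(I)\alpha_k(I)^{u-k}\le C\vartheta^{(k-f)|I|}Y(I)e^{-u\chi(I)}\le C\vartheta^{(k-f)|I|}e^{(f-u+q\delta)\chi(I)}\psi_q(I).
$$
By \eqref{e-sum}, we can fix $\delta>0$ and a non-integer $u\in(0,f)$ such that
\begin{equation}\label{e-cover}
\sum_{I\in\W_\delta}\phi^u(I)<\infty.
\end{equation}

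Since $D'(q)=\alpha$, for small $t>0$ the numbers $u_\pm=D(q)\pm\alpha t-\delta t/4$ are less than $D(q\pm t)$. So $\sum_I\Psi_{q\pm t,u_\pm}(I)<\infty$. For $I\notin\W_{\delta/2}$ we have $\psi_q(I)\le\Psi_{q\pm t,u_\pm}(I)e^{-\delta t\chi(I)/4}$ for one of the two signs. Hence there is $c>0$ with
\begin{equation}\label{e-LD}
\sum_{I\notin\W_{\delta/2}}\psi_q(I)e^{c\chi(I)}<\infty.
\end{equation}

Let $r=2^{-n}$, and let $\mathcal C_n$ be the set of minimal words with $\alpha_{k+1}(I)\le r$. Let $\mu_n$ be the restriction of $\mu$ to the union of the cylinders $[I]$ with $I\in\mathcal C_n\setminus\W_\delta$. Since $0<q-1<1$, Jensen's inequality and \eqref{e-trans} give
\begin{equation}\label{e-Jensen}
\int\sum_{Q\in\D_n}\mu_n^\ba(Q)^q\,d\gamma\le C\sum_{|J|\le n}\mu_n[J]^qZ_J(r)^{q-1}.
\end{equation}
Applying \eqref{e-Z} with the exponents $k$ and $k+1$, we get
$$
p_J^qZ_J(r)^{q-1}\le r^{D(q)}\psi_q(J)\,e^{-c'|\chi(J)-n\log2|},\qquad c'=(q-1)\min\{s-k,k+1-s\}.
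$$
Let $\ep>0$ be small. By \eqref{e-sum}, the words with $|\chi(J)-n\log2|\ge\ep n$ contribute at most $C(n+1)e^{-c'\ep n}r^{D(q)}$ to \eqref{e-Jensen}. Any other word $J$ with $\mu_n[J]>0$ is obtained from a word of $\mathcal C_n\setminus\W_\delta$ by appending or deleting $O(\ep n+1)$ letters. If $\ep$ is small and $n$ is large, then $J\notin\W_{\delta/2}$, and \eqref{e-LD} applies. Thus there is $c_1\in(0,f)$ such that, for a.e. $\ba$,
\begin{equation}\label{e-gain}
\sum_{Q\in\D_n}\mu_n^\ba(Q)^q\le r^{D(q)+c_1}\quad\text{for large }n.
\end{equation}

Let $z\in E(\mu^\ba,\alpha)$ and $\beta=\alpha+c_1/(2q)$. For all large $n$, $\mu^\ba(B(z,r))\ge r^\beta$. So either $\mu_n^\ba(B(z,r))\ge r^\beta$, or $z$ is within $r$ of $\pi^\ba[I]$ for some $I\in\mathcal C_n\cap\W_\delta$.

By \eqref{e-gain}, the points of the first kind can be covered by $Cr^{-f+c_1/2}$ balls of radius $r$. Those which are of the first kind for infinitely many $n$ therefore form a set of dimension at most $f-c_1/2$.

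In the second case $r\le\alpha_{k+1}(I)/\lambda$. Put $j=\lceil u\rceil\le k$. The $r$-neighbourhood of $\pi^\ba[I]$ can be covered by $C_\ba\phi^u(I)\alpha_j(I)^{-u}$ balls of radius $\alpha_j(I)$. By \eqref{e-cover}, the points which are of the second kind for infinitely many $n$ form a set of dimension at most $u$. Hence $\dim_HE(\mu^\ba,\alpha)\le\max\{u,f-c_1/2\}<f$.
\end{proof}

The example for Theorem \ref{thm-counter} has two homotheties, which carry most of the mass and generate a subset of a line. The other maps can be composed so as to collapse any direction in a given interval.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $\beta\in(0,1)$ be small and let $M$ be a large integer. Put $m=M+2$, $t=((1-\beta)/2)^{1/s}$ and $t'=(\beta/M)^{1/s}$. Define
$$
T_1=T_2=\begin{pmatrix}t&0\\0&t\end{pmatrix},\qquad T_{3+j}=t'\begin{pmatrix}1&j/M\\0&1/M\end{pmatrix}\quad(0\le j<M).
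$$
Let $t_i$ be the upper left entry of $T_i$, and let $p_i=t_i^s$. Then $\sum p_i=1$, $\sum t_i<1$ and $\|T_i\|<1/2$.

For $\theta\in[0,1]$ put $P_\theta(z)=z_1+\theta z_2$. We have $P_\theta\circ T_{3+j}=t'P_{(j+\theta)/M}$. Hence the first row of $T_I$ is $t_I(1,\theta_I)$ with $\theta_I\in[0,1]$, where $t_I=t_{i_1}\cdots t_{i_n}$. As $I$ runs over $\{3,\dots,m\}^n$, $\theta_I$ takes all the values $iM^{-n}$ with $0\le i<M^n$. Also $t_I\le\|T_I\|\le2t_I$. So $s(q)=s$ and $\tau(q)=s(q-1)$ for all $q$.

\emph{The set $U$.} Choose $c_i$ so that the intervals $c_i+t_i[0,1]$ are disjoint and contained in $[0,1]$. When $a_i=(c_i,0)$ for all $i$, the attractor lies on the horizontal axis and its $m$ pieces are disjoint. By continuity there are a neighbourhood $U$ of this parameter and $c>0$ such that
$$
|P_\theta(\pi^\ba x-\pi^\ba y)|\ge c\qquad(\ba\in U,\ \theta\in[0,1],\ x_1\ne y_1).
$$
Hence $|\pi^\ba x-\pi^\ba y|\ge c\,t_{x\wedge y}$ for all $x\ne y$. The preimage of a set of diameter $r$ therefore lies in a single cylinder $[I]$ with $t_I\le r/c$, and has $\mu$-measure at most $(r/c)^s$. This gives $\tau(\mu^\ba,q)\ge s(q-1)$ for $q>1$. Equality follows from Lemma \ref{lem-known}(i).

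\emph{The set $U'$.} Let $U'$ be the open set of $\ba$ such that $a_1-a_2$ is a non-zero multiple of $(-\theta,1)$ for some $\theta\in(0,1)$. Fix $\ba\in U'$, and let $S$ be the segment joining the fixed points of the first two maps. It is parallel to $(-\theta,1)$, and both maps send it into itself.

Given $n$, choose $I\in\{3,\dots,m\}^n$ with $|\theta_I-\theta|\le M^{-n}$, and put $r_n=(t'/M)^n$. Since $T_I(-\theta,1)=(t')^n(\theta_I-\theta,M^{-n})$, the segment $T_IS$ has length at most $C_\ba r_n$. Let $v$ be the least integer with $t^v\le M^{-n}$. For $J\in\{1,2\}^v$, the set $\pi^\ba[J]$ lies within $C_\ba M^{-n}$ of $S$. So all the sets $\pi^\ba[IJ]$, $J\in\{1,2\}^v$, lie in one ball of radius $C_\ba r_n$. This ball has mass at least $(\beta/M)^n(1-\beta)^v$. Consequently $\tau(\mu^\ba,q)\le q\varrho$ for all $q>0$, where
$$
\varrho=\frac{\log(M/\beta)+\log M\cdot\log(1-\beta)/\log t}{\log M+s^{-1}\log(M/\beta)}.
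$$
If $M\to\infty$ and then $\beta\to0$, then $\varrho\to s/(1+s)$. This limit is less than $s(1-1/q_0)$, because $q_0>1+1/s$. For suitable $\beta$ and $M$ we therefore have $q\varrho<s(q-1)$ for all $q\ge q_0$.
\end{proof}

\section{Final remarks}\label{S-8}

For $0<q<1$ the equality $\tau(\mu^\ba,q)=\tau(q)$ is false in general, as Barral and Feng observed \cite[Remark 1.5 and Example 6.7]{BF13}. The next result gives the correct value for every tuple $\bT$. It adapts to moment sums the capacity method for box dimensions of Falconer \cite{Fal21} and of Feng, Lo and Ma \cite{FLM23}.

For a probability measure $\rho$ on $\Sigma$, put $G_n^\rho(x)=\int Z_{x\wedge y}(2^{-n})\,d\rho(y)$. For $0<q<1$ let
$$
\Lambda_n(q)=\min_\rho\int G_n^\rho(x)^{1-1/q}\,d\mu(x).
$$
The minimum exists, since the kernel is positive and depends only on the first $n$ coordinates.

\begin{thm}\label{thm-small}
Let $0<q<1$. For $\L^{md}$-a.e. $\ba$,
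$$
\tau(\mu^\ba,q)=\liminf_{n\to\infty}\frac{q\log\Lambda_n(q)}{-n\log2}.
$$
\end{thm}

\begin{proof}
Let $\rho$ be a minimizer, and write $r=2^{-n}$, $G=G_n^\rho$ and $\Lambda=\Lambda_n(q)$. For $Q\in\D_n$, let $\kappa(Q)$ be the sum of $\rho[I]Z_I(r)$ over the words with $|I|\le n$ such that $\pi^\ba[I]$ meets $Q$. Then $\sum_Q\kappa(Q)\le C_\ba(n+1)$, and $\kappa(Q)\ge G(x)$ whenever $\pi^\ba x\in Q$. By H\"older's inequality, for every $\ba$,
$$
\sum_Q\mu^\ba(Q)^q\le\Big(\sum_Q\mu^\ba(Q)\kappa(Q)^{1-1/q}\Big)^q\Big(\sum_Q\kappa(Q)\Big)^{1-q}\le\Lambda^q\big(C_\ba(n+1)\big)^{1-q},
$$
where the sums are over the cubes of positive mass.

For the converse, let $\xi=\Lambda^{-1}G^{-1/q}\mu$, so that $G\xi$ is a probability measure. Differentiating at $\rho$ in the direction of the point mass at $y$ gives $\int Z_{x\wedge y}(r)\,d\xi(x)\le1$ for every $y$. By \eqref{e-trans},
$$
\int\sum_Q\xi^\ba(Q)\,(G\xi)^\ba(Q)\,d\gamma\le C.
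$$
So for a.e. $\ba$ and large $n$, the cubes with $\xi^\ba(Q)\le2Cn^2$ carry at least half of $(G\xi)^\ba$. By H\"older's inequality, $(G\xi)^\ba(Q)\le(\mu^\ba(Q)/\Lambda)^q\,\xi^\ba(Q)^{1-q}$. Summing over these cubes gives $\sum_Q\mu^\ba(Q)^q\ge\frac12\Lambda^q(2Cn^2)^{q-1}$.
\end{proof}

Thus $\tau(\mu^\ba,q)$ is almost everywhere constant for $0<q\le2$ in all cases, and for all $q>0$ when $\bT$ is tame. We close with some questions which our arguments do not settle.

\begin{itemize}
\item[(i)] Theorems \ref{thm-main} and \ref{thm-fail} leave out the borderline case $\alpha q-D(q)=k$ and the integer values of $s(q)$. In the situation of Theorem \ref{thm-fail}, we do not know the value of $\dim_HE(\mu^\ba,\alpha)$. The range $q<0$ is not treated.
\item[(ii)] The example in Theorem \ref{thm-counter} is reducible and contains two homotheties. We do not know whether Falconer's formula holds for all $q>2$ for a generic non-dominated tuple. Tameness enters the proof of Theorem \ref{thm-main} only through \eqref{e-ge}, so a positive answer would extend Theorem \ref{thm-main}(i) to those tuples as well.
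\end{itemize}

\end{document}
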